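\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rn}{\mathbf{R}^n}
\newcommand{\T}{\mathbf{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[The inequalities of Muckenhoupt--Wheeden and Wolff]{On the weighted inequalities of Muckenhoupt--Wheeden and Wolff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<\infty$ and $0<\alpha<n$, we determine all measures $\sigma$ for which the Riesz potential of order $\alpha$ is controlled in $L^p(\sigma)$ by the fractional maximal function. The answer is a covering condition involving balls of a single size. The same condition characterizes the weighted Wolff inequality, the inequality of Jawerth, P\'erez and Welland for each nonlinear potential, and an integrated form of the exponential good-$\lambda$ inequality. When $\alpha$ is not an integer it also characterizes the inequality for the signed Riesz kernel, in every dimension and codimension, so that cancellation gives no further measures. Applications to quasilinear equations are included.
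\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$ and $0<\alpha<n$, and put $s=n-\alpha$. All measures are nonnegative, Borel and locally finite. For $0<q<\infty$, the nonlinear potential and the fractional maximal function of a measure $\mu$ are
\[
\T^q_\alpha\mu(x)=\Bigl(\int_0^\infty\Bigl(\frac{\mu(B(x,r))}{r^{s}}\Bigr)^q\frac{dr}{r}\Bigr)^{1/q},
\qquad
\M_\alpha\mu(x)=\sup_{r>0}\frac{\mu(B(x,r))}{r^s}.
\]
Balls are open, and the index $\alpha$ is usually dropped. The potential $\T^1\mu$ is a multiple of the Riesz potential $\I_\alpha\mu$.

Weighted potential theory rests on two inequalities. The first is
\begin{equation}\label{MW}
\int_{\Rn}(\T^q\mu)^p\,d\sigma\leq C\int_{\Rn}(\M\mu)^p\,d\sigma\quad\text{for all }\mu .
\end{equation}
For $A_\infty$ weights $\sigma$, it is due to Muckenhoupt and Wheeden \cite{MW} when $q\geq1$, and to Jawerth, P\'erez and Welland \cite{JPW} in general. The second is Wolff's inequality \cite{HW}, in the weighted form studied by Adams \cite{A}:
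\begin{equation}\label{Wolff}
\int_{\Rn}(\I_\alpha\mu)^p\,d\sigma\leq C\int_{\Rn}\int_0^\infty\Bigl(\frac{\mu(B(y,r))}{r^s}\Bigr)^{p-1}\frac{\sigma(B(y,r))}{r^s}\,\frac{dr}{r}\,d\mu(y).
\end{equation}
By Fubini's theorem, the right side of (\ref{Wolff}) is comparable to $\int(\T^p\mu)^p\,d\sigma$ for every $\sigma$.

The $A_\infty$ condition is not necessary for either inequality. P\'erez \cite{P} worked with a weaker sufficient condition, formulated with Hausdorff content. Honz\'{\i}k and Jaye \cite{HJ} proved a good-$\lambda$ inequality with decay $e^{-c/\epsilon^q}$ for weak $A_\infty$ weights, and derived from it both (\ref{MW}) and the exponential integrability of $\T^q\mu$. Cascante, Ortega and Verbitsky \cite{COV} found a substitute for (\ref{Wolff}) that is valid for general $\sigma$, with a different potential. To our knowledge, no necessary and sufficient condition has been given for (\ref{MW}) or (\ref{Wolff}). We give one here.

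For a ball $B=B(x_0,r)$, define the tail
\[
\tau(B)=\int_{\Rn}\Bigl(1+\frac{|x-x_0|}{r}\Bigr)^{-sp}d\sigma(x).
\]
We assume throughout that $0<\tau(B)<\infty$. Nothing is lost, because if the tails are infinite, then so are the right sides of (\ref{MW}) and (\ref{Wolff}) for every $\mu\neq0$.

\begin{defn}\label{class}
We write $\sigma\in\mathcal C_{p,\alpha}$ if there are $C,\epsilon>0$ such that
\begin{equation}\label{cover}
\sigma(E)\leq C\rho^{\epsilon}\,\tau(B)
\end{equation}
whenever $B$ is a ball of radius $r$, $0<\rho<1$, and the Borel set $E\subset B$ can be covered by at most $\rho^{-(n-\alpha)}$ balls of radius $\rho r$.
\end{defn}

In the main theorem, $\mu_B$ denotes the restriction of $\mu$ to $B$.

\begin{thm}\label{main}
Let $0<\alpha<n$, $1<p<\infty$ and $0<q<q_1<\infty$. The following are equivalent for a measure $\sigma$.

{\rm (i)} $\sigma\in\mathcal C_{p,\alpha}$.

{\rm (ii)} The inequality (\ref{MW}) holds.

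{\rm (iii)} There is $C$ such that $\int(\T^q\mu)^p\,d\sigma\leq C\int(\T^{q_1}\mu)^p\,d\sigma$ for all $\mu$.

{\rm (iv)} There are $c,C>0$ such that, for all $\mu\neq0$ with $\M\mu\in L^p(\sigma)$,
\[
\int_{\Rn}\exp\Bigl[c\Bigl(\frac{\T^q\mu}{\M\mu}\Bigr)^q\Bigr](\M\mu)^p\,d\sigma\leq C\int_{\Rn}(\M\mu)^p\,d\sigma .
\]

{\rm (v)} There are $c,C>0$ such that, for all $\mu$ and all balls $B$ with $0<\sup\M\mu_B<\infty$,
\[
\int_{2B}\exp\Bigl[c\Bigl(\frac{\T^q\mu_B}{\sup\M\mu_B}\Bigr)^q\Bigr]d\sigma\leq C\tau(B).
\]
In particular, Wolff's inequality (\ref{Wolff}) holds if and only if $\sigma\in\mathcal C_{p,\alpha}$.
\end{thm}

Condition (i) does not involve $q$. Hence (\ref{MW}) for one value of $q$, however large, implies it for all $q>0$, and always improves to the exponential estimate (iv). Statement (v) is the exponential integrability theorem of \cite{HJ} with $\tau(B)$ in place of $\sigma(2B)$. In this form that theorem has a converse.

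The sets in Definition \ref{class} satisfy $|E|\leq\rho^\alpha|B|$, so weak $A_\infty$ weights belong to the class. An Ahlfors regular measure of dimension $d<sp$ belongs to it exactly when $d>n-\alpha$. The class also contains weights for which the good-$\lambda$ inequality is false (Remark \ref{tails}), and the theorem fails for $p\leq1$ (Proposition \ref{sharp}).

Tails first appeared in the corresponding problem for singular integrals, which is the case $\alpha=0$. There Muckenhoupt \cite{M} introduced the necessary condition $C_p$ and conjectured that it is sufficient, and Sawyer \cite{S} proved that $C_{p+\epsilon}$ is sufficient; see also \cite{CLRT,L}. The conjecture is the subject of a recent preprint of Lerner and Ombrosi \cite{LO}. We make no claim about $\alpha=0$. We have not seen the text of \cite{LO}, so its treatment of tails may overlap with that of Section \ref{suff}. The condition (\ref{cover}) is peculiar to $\alpha>0$: for $\alpha=0$ it would exclude Lebesgue measure.

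Our second theorem concerns the signed kernel of the same homogeneity. For bounded, compactly supported $f$, let $\M f=\M(|f|\,dx)$ and
\[
\mathcal R f=K*f,\qquad K(x)=\frac{x}{|x|^{s+1}} .
\]

\begin{thm}\label{riesz}
Let $1<p<\infty$, and suppose that $\alpha\in(0,n)$ is not an integer. Then
\begin{equation}\label{CF}
\int_{\Rn}|\mathcal R f|^p\,d\sigma\leq C\int_{\Rn}(\M f)^p\,d\sigma
\end{equation}
holds for all bounded, compactly supported $f$ if and only if $\sigma\in\mathcal C_{p,\alpha}$.
\end{thm}

Thus the estimate for $K$ forces the estimate for $|K|$. This is false for every integer $\alpha\in(0,n)$ (Remark \ref{integer}). Mateu, Prat and Verdera \cite{MPV} conjectured a similar equivalence between signed kernels and positive potentials for $L^2$ boundedness. They proved it for $s<1$, and the case $n-1<s<n$ is in \cite{JNRT}. Theorem \ref{riesz} holds in all codimensions, but it does not settle that conjecture, since the functions in (\ref{CF}) need not be carried by the support of $\sigma$.

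Theorem \ref{main} also identifies the admissible measures in an a priori estimate for the $m$-Laplacian $\Delta_mu=\operatorname{div}(|\nabla u|^{m-2}\nabla u)$.

\begin{thm}\label{pde}
Let $1<m<n$ and $1<p<\infty$. The inequality
\begin{equation}\label{pdeineq}
\int_{\Rn}u^{(m-1)p}\,d\sigma\leq C\int_{\Rn}\bigl(\M_m(-\Delta_mu)\bigr)^p\,d\sigma
\end{equation}
holds for all $m$-superharmonic functions $u$ in $\Rn$ with $\inf u=0$ if and only if $\sigma\in\mathcal C_{p,m}$.
\end{thm}

Section \ref{suff} shows that (\ref{cover}) is sufficient. The main point is that the tails produced by a good-$\lambda$ argument add up to at most $C\int(\T^p\mu)^p\,d\sigma$, and so can be absorbed. Section \ref{nec} proves necessity, for both kernels, by means of an upcrossing estimate for the densities of $\sigma$. Theorem \ref{pde} is proved in Section \ref{pdesec}. We write $X\lesssim Y$ for $X\leq CY$, where $C$ depends only on $n$, the exponents, and the constants in the hypothesis at hand.

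\section{The integrated good-$\lambda$ inequality}\label{suff}

\subsection{Preliminaries}
Fix a radial $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\geq0$ and $\int\varphi=1$, and let $\varphi_h=h^{-n}\varphi(\cdot/h)$. The measure $\varphi_h*\mu$ gives $B(x,r)$ a mass of at most $C\min(1,(r/h)^n)\,\mu(B(x,r+h))$. Hence
\begin{equation}\label{moll}
\M(\varphi_h*\mu)(x)\lesssim\sup_{r\geq h}r^{-s}\mu(B(x,r))\leq\M\mu(x).
\end{equation}

Call $\mu$ \emph{simple} if it has a bounded, compactly supported density. Then $\M\mu$ and all the $\T^q\mu$ are $O((1+|x|)^{-s})$, so they lie in $L^p(\sigma)$. If (\ref{MW}) holds for simple measures, it holds for all measures. Indeed, $\mu_k=\varphi_{1/k}*\mu_{B(0,k)}$ converges weakly to $\mu$, so $\T^q\mu\leq\liminf\T^q\mu_k$, and we may use (\ref{moll}) and Fatou's lemma.

We also note that if $\nu$ is carried by $B=B(x_0,r)$ and $\M\nu\leq1$, then $\M\nu(x)\lesssim(1+|x-x_0|/r)^{-s}$. Therefore
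\begin{equation}\label{Mtail}
\int_{\Rn}(\M\nu)^p\,d\sigma\lesssim\tau(B).
\end{equation}

We use the $3^n$ shifted dyadic lattices
\[
\mathcal Q^t=\{2^{-k}([0,1)^n+z+(-1)^kt):k\in\mathbf Z,\ z\in\mathbf Z^n\},\qquad t\in\{0,\tfrac13,\tfrac23\}^n .
\]
Each ball of radius $2^k$ lies in a cube of side $2^{k+3}$ from one of them. So, with $\theta_Q=\mu(Q)/\ell(Q)^s$,
\begin{equation}\label{dyadic}
(\T^q\mu)^q\approx\sum_t\sum_{Q\in\mathcal Q^t}\theta_Q^q\,\chi_Q .
\end{equation}
For a cube $Q$ with center $x_Q$, put $\tau(Q)=\tau(B(x_Q,\sqrt n\,\ell(Q)))$.

\subsection{The dyadic estimates}
Fix a finite measure $\mu$ and one of the lattices. Only cubes with $\mu(Q)>0$ are considered. Let
\[
\kappa=2^{s/2},\qquad\theta_Q^*=\sup_{R\supsetneq Q}\theta_R .
\]
Call $Q$ a \emph{peak} if $\theta_Q>\kappa\theta_Q^*$, and let $\mathcal N$ be the family of cubes that are not peaks. Removing the peaks makes the following packing estimate possible.

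\begin{lem}\label{pack}
For every ball $B$,
\[
\sum_{P\in\mathcal N,\ P\subset B}\frac{\theta_P}{\theta_P^*}\,\mu(P)^p\lesssim\mu(B)^p .
\]
Consequently, for any measure $\sigma$,
\begin{equation}\label{tailsum}
\sum_{P\in\mathcal N}\frac{\theta_P^{p+1}}{\theta_P^*}\,\tau(P)\lesssim\int_{\Rn}(\T^p\mu)^p\,d\sigma .
\end{equation}
\end{lem}

\begin{proof}
Let $b=2^{s/(2n)}$, so that $1<b<2$ and $b\leq\kappa$. For $l\in\mathbf Z$, consider all cubes $Q\subset B$ with $b^l<\mu(Q)\leq b^{l+1}$. There are at most $b^{-l}\mu(B)$ maximal ones. Since $b<2$, no cube of this family contains two disjoint ones. So the members lying in a given maximal cube $Q_0$ form a chain $Q_0\supset Q_1\supset\cdots$, in which each cube is a child of the preceding one. For $j\geq1$,
\[
\theta_{Q_j}>2^sb^{-1}\theta_{Q_{j-1}}\geq\kappa\theta_{Q_{j-1}},
\qquad
\theta_{Q_j}^*=\max(\theta_{Q_0}^*,\theta_{Q_{j-1}}).
\]
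If $Q_j$ is not a peak, these relations force $\theta^*_{Q_j}=\theta^*_{Q_0}$. Along the members of the chain that are in $\mathcal N$, the ratios $\theta_{Q_j}/\theta^*_{Q_j}$ therefore grow geometrically, and they are at most $\kappa$. Their sum is bounded. As $p>1$, the sum in the lemma is at most
\[
C\sum_{l:\ b^l<\mu(B)}b^{-l}\mu(B)\,b^{lp}\lesssim\mu(B)^p .
\]

Now fix $x$. The ball $B(x,r)$ contains $P$ once $r>\sqrt n\,\ell(P)+|x-x_P|$. Hence
\[
\theta_P^p\Bigl(1+\frac{|x-x_P|}{\sqrt n\,\ell(P)}\Bigr)^{-sp}\lesssim\int_{\{r:\ P\subset B(x,r)\}}\frac{\mu(P)^p}{r^{sp}}\,\frac{dr}{r}.
\]
Multiply by $\theta_P/\theta_P^*$ and sum over $P\in\mathcal N$. By the first part, the result is at most $C(\T^p\mu(x))^p$. Integration against $\sigma$ gives (\ref{tailsum}).
\end{proof}

The covering condition enters only through the next lemma, which follows the scale by scale argument of \cite{HJ}. Let $N_P(x)$ be the number of cubes $Q$ with $x\in Q\subset P$ and $\theta_Q\geq\theta_P/2$.

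\begin{lem}\label{local}
If $\sigma\in\mathcal C_{p,\alpha}$, then $\sigma(\{N_P>L\})\lesssim2^{-\epsilon L}\tau(P)$ for all $L\geq1$.
\end{lem}

\begin{proof}
For $j\geq1$, let $E_j$ be the union of the cubes $Q\subset P$ with $\ell(Q)=2^{-j}\ell(P)$ and $\theta_Q\geq\theta_P/2$. Each has mass at least $2^{-js-1}\mu(P)$, so there are at most $2^{js+1}$ of them. Divide them into four groups of at most $2^{js}$ cubes, and apply (\ref{cover}) with $\rho=2^{-j}$. This gives $\sigma(E_j)\lesssim2^{-j\epsilon}\tau(P)$. If $N_P(x)>L$, then $x\in E_j$ for some $j\geq\lfloor L\rfloor$. Summing over these $j$ proves the lemma.
\end{proof}

\begin{prop}\label{goodlambda}
Let $\sigma\in\mathcal C_{p,\alpha}$ and $0<q<\infty$. There is $c>0$ such that, for every finite $\mu\neq0$ and every $\lambda>0$,
\begin{equation}\label{GL}
\int_{\{\T^q\mu>\lambda\M\mu\}}(\M\mu)^p\,d\sigma\lesssim e^{-c\lambda^q}\int_{\Rn}(\T^p\mu)^p\,d\sigma .
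\end{equation}
\end{prop}

\begin{proof}
Since $\M\mu\lesssim\T^p\mu$, we may assume that $\lambda$ is large. Let $M=n^{s/2}\M\mu$, so that $\theta_Q\leq M(x)$ for every cube $Q\ni x$. Let $L\geq1$. Suppose that $M(x)<\infty$ and that, in each lattice,
\begin{equation}\label{few}
N_P(x)\leq L\,(M(x)/\theta_P)^{q/2}\quad\text{for all }P\in\mathcal N\text{ containing }x .
\end{equation}
We claim that $(\T^q\mu(x))^q\lesssim LM(x)^q$.

The densities of the peaks containing $x$ grow geometrically, so these cubes contribute at most $CM(x)^q$ to (\ref{dyadic}). For $k\geq0$, consider the cubes $Q\in\mathcal N$ with $x\in Q$ and $2^{-k-1}M(x)<\theta_Q\leq2^{-k}M(x)$. If there are any, there is a largest one $P$, because $\mu$ is finite. All of them are counted by $N_P(x)$, so their number is at most $L2^{(k+1)q/2}$. They contribute at most $CL2^{-kq/2}M(x)^q$. Summing over $k$ proves the claim.

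Take $L=c_1\lambda^q$ with $c_1$ small. By the claim, at each point $x$ where $\T^q\mu>\lambda\M\mu$, the bound (\ref{few}) fails for some $P$. For that cube, $N_P(x)>L$ and $M(x)\leq\theta_PN_P(x)^{2/q}$. Since $\theta_P^*\leq M(x)$,
\[
M(x)^p\leq\frac{M(x)^{p+1}}{\theta_P^*}\leq\frac{\theta_P^{p+1}}{\theta_P^*}\,N_P(x)^{2(p+1)/q}.
\]
By Lemma \ref{local},
\[
\int_{\{N_P>L\}}N_P^{2(p+1)/q}\,d\sigma\lesssim2^{-\epsilon L/2}\tau(P).
\]
Sum over $P\in\mathcal N$ and over the lattices, and use (\ref{tailsum}).
\end{proof}

\subsection{The proof of Theorem \ref{main}: sufficiency}\label{suffproof}
Assume (i), and let $\mu\neq0$ be simple. Put $X=\int(\T^p\mu)^p\,d\sigma$ and $Y=\int(\M\mu)^p\,d\sigma$. Both are finite. By (\ref{GL}) with $q=p$, for any $\Lambda>0$,
\[
X=\int_0^\infty p\lambda^{p-1}\int_{\{\T^p\mu>\lambda\M\mu\}}(\M\mu)^p\,d\sigma\,d\lambda\leq\Lambda^pY+Ce^{-c\Lambda^p}X .
\]
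A large $\Lambda$ gives $X\lesssim Y$, and this extends to all $\mu$. We may therefore replace $\T^p\mu$ by $\M\mu$ on the right side of (\ref{GL}). Integrating in $\lambda$ gives (iv) for finite $\mu$. For general $\mu$, apply this to $\mu_{B(0,k)}$ and use Fatou's lemma.

Clearly (iv) implies (ii). To deduce (v), normalize $\sup\M\mu_B=1$. For numbers $T\geq1\geq M>0$ we have $(T/M)^q\geq T^q+M^{-q}-1$, and $M^pe^{cM^{-q}}$ is bounded below. Thus
\[
e^{c(\T^q\mu_B)^q}\lesssim1+(\M\mu_B)^p\,e^{c(\T^q\mu_B/\M\mu_B)^q},
\]
and (v) follows from (iv) and (\ref{Mtail}).

Next, (ii) implies (iii), because $\M\mu\lesssim\T^{q_1}\mu$. Conversely, with $\vartheta=q/q_1$ we have $\T^{q_1}\mu\leq(\T^q\mu)^{\vartheta}(\M\mu)^{1-\vartheta}$. So (iii) and H\"older's inequality give (\ref{MW}) for simple measures, and hence (ii).

Finally, by (\ref{Mtail}) and Chebyshev's inequality, each of (ii) and (v) implies the following testing condition.
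\begin{itemize}
\item[(T)] For each $\eta>0$ there is $L$ such that $\sigma(\{x\in B:\T^q\nu(x)>L\})\leq\eta\tau(B)$ whenever $\nu$ is carried by a ball $B$ and $\M\nu\leq1$.
\end{itemize}
It remains to prove that (T) implies (i).

\section{Necessity of the covering condition}\label{nec}

\subsection{Two local properties}
Let $\mathcal H^s_\infty(E)$ be the infimum of $\sum r_i^s$ over all covers of $E$ by balls $B(x_i,r_i)$. We shall derive the following two properties from (T), and also from (\ref{CF}).
\begin{itemize}
\item[(A)] For each $\eta>0$ there is $\delta>0$ such that $\sigma(E)\leq\eta\tau(B)$ whenever $B$ is a ball of radius $r$ and $E\subset B$ is a Borel set with $\mathcal H^s_\infty(E)<\delta r^s$.
\item[(B)] For all $\eta>0$ and $H>1$ there is $J\in\mathbf N$ such that, for every ball $B$ of radius $r$, the set of $x\in B$ satisfying
\[
\frac1H\,\frac{\tau(B)}{r^s}\leq\frac{\sigma(B(x,t))}{t^s}\leq H\,\frac{\tau(B)}{r^s}\quad\text{for all }t\in[2^{-J}r,r]
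\]
has $\sigma$ measure at most $\eta\tau(B)$.
\end{itemize}
All of these conditions keep their constants when $\sigma$ is translated, dilated, or multiplied by a positive number. Neither (A) nor (B) includes a rate of decay, but together they produce one.

\begin{prop}\label{AB}
If $\sigma$ satisfies {\rm(A)} and {\rm(B)}, then $\sigma\in\mathcal C_{p,\alpha}$.
\end{prop}

\begin{proof}
It suffices to prove (\ref{cover}) for $B_0=B(0,1)$, assuming $\tau(B_0)=1$. Let $\beta=s(p-1)>0$, and for $j\in\mathbf Z$ put
\[
d_j(x)=2^{js}\sigma(B(x,2^{-j})),\qquad u_j(x)=\sum_{l\geq0}2^{-l\beta}d_{j-l}(x).
\]
Then
\begin{equation}\label{uj}
u_j(x)\approx2^{js}\tau(B(x,2^{-j})),\qquad u_j=d_j+2^{-\beta}u_{j-1},\qquad u_j\leq2^su_{j-1}.
\end{equation}
By the first relation, there is $D\geq1$ such that $u_j(y)\leq Du_j(x)$ whenever $|x-y|\leq2^{-j}$. It also gives $u_0(x)\lesssim(1+|x|)^{sp}$. For an exponent $0<\gamma\leq1$ to be chosen, and $j\geq0$, define
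\[
d\sigma_j(x)=u_j(x)^\gamma(1+|x|)^{-2sp}\,d\sigma(x),\qquad Z_j=\sigma_j(\Rn).
\]
Then $Z_0\lesssim1$ and $Z_{j+1}\leq2^sZ_j$. On a ball of radius at most $2^{-j}$, the density $d\sigma_j/d\sigma$ varies by a bounded factor, independent of $j$ and $\gamma$. We will show that $Z_j$ decays geometrically.

\smallskip
\emph{Step 1: upcrossings.} This step is modeled on the upcrossing inequalities for martingales. Fix $j\geq0$. For $a,b>0$, let $\Omega(a,b)$ be the set of $x$ for which there are indices $j\leq i<i'$ with
\[
u_i(x)<a\,u_j(x)\quad\text{and}\quad u_{i'}(x)>b\,u_j(x).
\]
We claim that
\begin{equation}\label{cross}
\sigma_j(\Omega(a,b))\leq C(a/b)^{\delta_0}Z_j,
\end{equation}
where $C$ and $0<\delta_0\leq1$ are independent of $a,b,j$ and $\gamma$.

Let $b\geq a$, and let $\Lambda>1$ be large. For $x\in\Omega(a,\Lambda b)$, choose $i(x)<i'(x)$ as in the definition. Let $k=k(x)\leq i'(x)$ be the first index after $i(x)$ with $u_k(x)>b\,u_j(x)$, and let $B_x=B(x,2^{-k})$. Since $u_{k-1}(x)\leq b\,u_j(x)<u_k(x)$, (\ref{uj}) gives $d_k(x)\geq(1-2^{-\beta})u_k(x)$. Therefore
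\begin{equation}\label{Bx}
\tau(B_x)\lesssim\sigma(B_x),\qquad u_k(x)\leq2^sb\,u_j(x),\qquad B_x\subset\Omega(D^2a,D^{-2}b).
\end{equation}

For $k=j+1,j+2,\dots$ in turn, select a maximal $2^{-k}$-separated set among the points with $k(x)=k$ that lie in no ball selected at an earlier stage. No selected ball contains the center of another, so the selected balls have bounded overlap. Every $y\in\Omega(a,\Lambda b)$ lies in a selected ball $B_x$ with $k=k(x)\leq k(y)$. For this pair $i'(y)\geq k$, and (\ref{uj}) and (\ref{Bx}) give
\[
2^{-s}D^{-1}\Lambda\,u_k(x)\leq\Lambda b\,u_j(y)<u_{i'(y)}(y)\leq C\sup_{i>k}d_i(y)+Du_k(x).
\]
If $\Lambda$ is large, it follows that $y$ belongs to the open set
\[
E_x=\Bigl\{z\in B_x:\ \sup_{i>k}d_i(z)>c\Lambda u_k(x)\Bigr\}.
\]
By the $5r$-covering lemma,
\[
\mathcal H^s_\infty(E_x)\lesssim\frac{\sigma(2B_x)}{\Lambda u_k(x)}\lesssim\frac{2^{-ks}}{\Lambda}.
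\]
Given $\eta>0$, property (A) and (\ref{Bx}) yield $\sigma(E_x)\lesssim\eta\sigma(B_x)$ once $\Lambda$ is large. The same bound then holds for $\sigma_j$. Sum over the selected balls, and fix $\eta$ small. We obtain a constant $\Lambda\geq2$ such that
\[
\sigma_j(\Omega(a,\Lambda b))\leq\tfrac12\,\sigma_j(\Omega(D^2a,D^{-2}b))\quad\text{whenever }b\geq a .
\]
Each application of this inequality divides the ratio of the two levels by $\Lambda D^4$. Iteration gives (\ref{cross}). From now on $\gamma=\delta_0/4$.

\smallskip
\emph{Step 2: long stretches of comparable density.} Let
\[
W=\{x:\ H^{-1}u_j(x)\leq u_i(x)\leq Hu_j(x)\text{ for }j\leq i\leq j+J\}.
\]
We claim that for all $H>1$ and $\eta>0$ there is $J$, independent of $j$, with $\sigma_j(W)\leq\eta Z_j$.

Choose $h\in\mathbf N$ with $2^{-h\beta}H^2\leq1/2$, and take $J>h$. On $W$, for $j\leq i\leq j+J-h$,
\[
u_{i+h}=\sum_{l=0}^{h-1}2^{-l\beta}d_{i+h-l}+2^{-h\beta}u_i\leq h2^{hs}d_i+\tfrac12u_{i+h}.
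\]
Also $d_i\leq u_i$. So $d_i\approx u_j$ on $W$ for these $i$, with constants that depend on $H$ but not on $J$.

Let $B$ be a ball of radius $2^{-j}$ centered in $W$. The case $i=j$ shows that $\tau(B)\leq C_H\sigma(B)$. Moreover, $W\cap B$ is contained in the set described in (B), with $J-h$ in place of $J$ and a constant $C_H$ in place of $H$. Thus $\sigma(W\cap B)/\sigma(B)$ is uniformly small when $J$ is large. Covering $W$ by such balls with bounded overlap proves the claim.

\smallskip
\emph{Step 3: decay.} Let $v=u_{j+J}/u_j$. Since $\{v>\lambda\}\subset\Omega(2,\lambda)$, (\ref{cross}) gives $\int v^{2\gamma}\,d\sigma_j\lesssim Z_j$, uniformly in $J$. Define $\zeta$ by $\zeta^\gamma=1/4$. For $H>1/\zeta$,
\[
\{v>\zeta\}\subset W\cup\Omega(2,H)\cup\Omega(1/H,\zeta).
\]
By Steps 1 and 2, we can make $\sigma_j(\{v>\zeta\})/Z_j$ as small as we wish, uniformly in $j$, by choosing first $H$ and then $J$. The Cauchy--Schwarz inequality now gives
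\[
Z_{j+J}=\int v^\gamma\,d\sigma_j\leq\tfrac14Z_j+C\bigl(Z_j\,\sigma_j(\{v>\zeta\})\bigr)^{1/2}\leq\tfrac12Z_j .
\]
Hence $Z_j\lesssim2^{-j/J}$.

Let $E\subset B_0$ be covered by at most $\rho^{-s}$ balls of radius $\rho$. We may assume that $\rho\leq1/2$. Choose $j\geq0$ with $2\rho\leq2^{-j}<4\rho$, and put $\xi=2^{-j/(2J)}$. A ball of the cover that meets $\{u_j\leq\xi\}$ has measure at most $\xi2^{-js}$. Therefore
\[
\sigma(E)\leq\rho^{-s}\xi2^{-js}+\sigma(B_0\cap\{u_j>\xi\})\lesssim\xi+\xi^{-\gamma}Z_j\lesssim\xi .
\]
This is (\ref{cover}) with $\epsilon=1/(2J)$.
\end{proof}

\subsection{Sets of small content}

\begin{lem}\label{lemA}
For every $0<\alpha<n$, each of {\rm(T)} and (\ref{CF}) implies {\rm(A)}.
\end{lem}

\begin{proof}
We may take $B=B(0,1)$ and $E$ compact. Let $N\in\mathbf N$. If $\mathcal H^s_\infty(E)$ is small enough, then $E$ is covered by finitely many cubes $Q_i\in\mathcal Q^0$ that meet $E$ and satisfy $\sum\ell(Q_i)^s\leq2^{-Ns}$. Choose $x_i\in E\cap Q_i$, and let $\omega=\sum\ell(Q_i)^s\delta_{x_i}$. For $1\leq k\leq N$, let $\mathcal S_k$ be the finite family of maximal cubes of $\mathcal Q^0$ with $\omega(Q)\geq2^{-ks}\ell(Q)^s$.

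These cubes have side at most $1$, they meet $E$, and each $\mathcal S_k$ covers $E$. By maximality, $\omega(Q)<2^{-(k-1)s}\ell(Q)^s$ for $Q\in\mathcal S_k$, so no cube belongs to two of the families. Thus each point of $E$ lies in $N$ cubes of $\mathcal S=\bigcup_k\mathcal S_k$.

A cube $R\in\mathcal Q^0$ can strictly contain members of $\mathcal S_k$ only if $2^{ks}\omega(R)<\ell(R)^s$, and those members satisfy $\sum\ell(Q)^s\leq2^{ks}\omega(R)$. Summing over $k$,
\begin{equation}\label{carleson}
\sum_{Q\in\mathcal S,\ Q\subset R}\ell(Q)^s\lesssim\ell(R)^s .
\end{equation}

Given $g$ with $|g(x)|\lesssim(1+|x|)^{-n-\alpha}$, put
\[
f_g(x)=\sum_{Q\in\mathcal S}\ell(Q)^{-\alpha}g\Bigl(\frac{x-x_Q}{\ell(Q)}\Bigr).
\]
We claim that
\begin{equation}\label{fg}
\M f_g(x)\lesssim(1+|x|)^{-s}.
\end{equation}
The modulus of the term indexed by $Q$ has integral over $B(x,r)$ at most
\[
C\ell(Q)^s\min\Bigl(1,\frac{r}{\ell(Q)+|x-x_Q|}\Bigr)^n .
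\]
By (\ref{carleson}), the cubes with $\ell(Q)+|x-x_Q|\leq2^kr$ satisfy $\sum\ell(Q)^s\lesssim(2^kr)^s$. Hence $\int_{B(x,r)}|f_g|\lesssim\sum_{k\geq0}2^{-kn}(2^kr)^s\lesssim r^s$. For large $|x|$, we use instead $\sum_{\mathcal S}\ell(Q)^s\lesssim1$, which gives the bound $C(r/|x|)^s$. This proves (\ref{fg}).

Assume (T), and take $g=\chi_{[-1/2,1/2]^n}$. Then $f_g$ is carried by $B(0,1+\sqrt n)$, and $\int_Qf_g\geq\ell(Q)^s$ for $Q\in\mathcal S$. By (\ref{dyadic}), $\T^qf_g\gtrsim N^{1/q}$ on $E$. So (T) and (\ref{fg}) give $\sigma(E)\leq\eta\tau(B)$ if $N$ is large.

Assume (\ref{CF}). Choose $\phi\in C_c^\infty(\Rn)$ with $\phi\geq\chi_{[-1/2,1/2]^n}$. The Fourier transform of $K$ is $c_0\,\xi|\xi|^{-\alpha-1}$ with $c_0\neq0$. Define $g_1,\dots,g_n$ by
\[
\widehat{g_i}(\xi)=c_0^{-1}\xi_i|\xi|^{\alpha-1}\widehat\phi(\xi).
\]
The multiplier is homogeneous of degree $\alpha$ and smooth away from the origin, so $|g_i(x)|\lesssim(1+|x|)^{-n-\alpha}$. Also $\sum_iK_i*g_i=\phi$. By scaling,
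\[
\sum_{i=1}^nK_i*f_{g_i}(x)=\sum_{Q\in\mathcal S}\phi\Bigl(\frac{x-x_Q}{\ell(Q)}\Bigr)\geq N\quad\text{for }x\in E .
\]
The functions $f_{g_i}$ are bounded and integrable, so (\ref{CF}) applies to them by truncation and Fatou's lemma. With (\ref{fg}), this gives $N^p\sigma(E)\lesssim\tau(B)$.
\end{proof}

\subsection{The proof of Theorem \ref{main}: necessity}\label{limit}
We first describe what happens if (B) fails for some $\eta$ and $H$. Constants may depend on $H$ here. Rescaling $\sigma$, we get for each $J$ a measure $\sigma^J$ whose tail at $B(0,1)$ equals $1$, and a set $F_J\subset B(0,1)$, such that $\sigma^J(F_J)>\eta$ and
\[
H^{-1}t^s\leq\sigma^J(B(x,t))\leq Ht^s\quad\text{for }x\in F_J,\ 2^{-J}\leq t\leq1 .
\]
Let $\nu_J$ be the restriction of $\sigma^J$ to $F_J$. Then $\nu_J(B(x,t))\lesssim t^s$ for all $x$ and all $t\geq2^{-J}$. By (\ref{moll}),
\begin{equation}\label{nuJ}
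\M(\varphi_h*\nu_J)\lesssim1\quad\text{for }2^{-J}\leq h\leq1,
\end{equation}
and these measures are carried by $B(0,2)$.

Along a subsequence, $\nu_J\to\nu$ and $\sigma^J\to\sigma^\infty$ weakly, with $\nu\leq\sigma^\infty$. Each $x\in\supp\nu$ is a limit of points of $F_J$, so $\sigma^\infty(B(x,t))\gtrsim t^s$ for $0<t\leq1$. Differentiating $\nu$ with respect to $\sigma^\infty$, we see that the compactly supported measure $\nu$ satisfies
\begin{equation}\label{nu}
\nu(\Rn)\geq\eta,\qquad\nu(B(x,t))\lesssim t^s,\qquad\liminf_{t\to0}\frac{\nu(B(x,t))}{t^s}>0\quad\nu\text{-a.e.}
\end{equation}

Now assume (T). Fix a radially nonincreasing Lipschitz function $\psi$ with $\chi_{B(0,1)}\leq\psi\leq\chi_{B(0,2)}$. Put
\[
S_k\mu(x)=\sum_{i=1}^k\Bigl(2^{is}\int\psi(2^i(y-x))\,d\mu(y)\Bigr)^q\lesssim(\T^q\mu(x))^q .
\]
By (\ref{nu}), $S_k\nu\to\infty$ $\nu$-a.e. So for any $L$ there is $k$ such that the open set $\{S_k\nu>2L\}$ has $\nu$ measure greater than $\eta/2$. The measures $f_J=\varphi_{2^{-J}}*\nu_J$ converge weakly to $\nu$, and hence $S_kf_J\to S_k\nu$ uniformly. For large $J$, therefore,
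\[
\sigma^J(\{x\in B(0,1):S_kf_J(x)>L\})\geq\nu_J(\{S_k\nu>2L\})>\eta/2 .
\]
In view of (\ref{nuJ}), this contradicts (T) for the ball $B(0,2)$ when $L$ is large.

Thus (T) implies (B). By Lemma \ref{lemA} and Proposition \ref{AB}, it implies (i). This completes the proof of Theorem \ref{main}. \qed

\subsection{The proof of Theorem \ref{riesz}}
Sufficiency follows from Theorem \ref{main}, because $|\mathcal Rf|\lesssim\T^1(|f|\,dx)$. For necessity, assume (\ref{CF}). By Lemma \ref{lemA} and Proposition \ref{AB}, we only need to prove (B). Suppose that (B) fails, and take $\nu_J$ and $\nu$ from Section \ref{limit}.

The kernel $K^h=K*\varphi_h$ is continuous and odd, and $|K^h(x)|\lesssim|x|^{-s}$. By (\ref{CF}), (\ref{nuJ}) and (\ref{Mtail}), we have $\int|K^h*\nu_J|^p\,d\nu_J\lesssim1$ for $2^{-J}\leq h\leq1$. Letting $J\to\infty$ shows that the functions $K^h*\nu$, $0<h\leq1$, are bounded in $L^p(\nu)$. Let $G$ be a weak limit of them along a sequence $h\to0$. We now use a Cotlar type estimate, followed by the tangent measure argument of Vihtil\"a \cite{V}.

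Fix $x$, and write $\psi_t(y)=\psi((y-x)/t)$. By antisymmetry and the growth bound in (\ref{nu}),
\[
\Bigl|\iint K^h(y-z)\psi_t(y)\psi_{4t}(z)\,d\nu(z)\,d\nu(y)\Bigr|\lesssim\frac1t\iint_{B(x,8t)^2}|y-z|^{1-s}\,d\nu\,d\nu\lesssim t^s .
\]
For $y\in B(x,2t)$, we also have $\int|K(y-z)-K(x-z)|(1-\psi_{4t}(z))\,d\nu(z)\lesssim1$. Integrate $K^h*\nu$ against $\psi_t\,d\nu$ and let $h\to0$. For $x\in\supp\nu$ this gives
\[
\Bigl|\int K(x-z)(1-\psi_{4t}(z))\,d\nu(z)\Bigr|\lesssim1+\frac{t^s+\int_{B(x,2t)}|G|\,d\nu}{\nu(B(x,t))}.
\]
By (\ref{nu}) and the differentiation theorem, the right side is bounded for $0<t\leq1$ at $\nu$-a.e. $x$. Hence there are a constant $C$ and a compact set $F$ with $\nu(F)>0$ such that $\omega=\nu$ satisfies
\begin{equation}\label{adm}
\frac{t^s}{C}\leq\omega(B(x,t))\leq Ct^s,\qquad\Bigl|\int K(x-z)(\psi_{t'}(z)-\psi_t(z))\,d\omega(z)\Bigr|\leq C
\end{equation}
for $x\in F$ and $0<t<t'\leq1$.

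Call $\omega$ \emph{admissible} if $0\in\supp\omega$ and (\ref{adm}) holds, with some $C$, for all $x\in\supp\omega$ and all $0<t<t'<\infty$. A \emph{blow-up} of $\omega$ at $y$ is a weak limit of measures $r_k^{-s}\omega(y+r_k\,\cdot)$ with $r_k\to0$. The integrand in (\ref{adm}) is continuous and compactly supported. So blow-ups of an admissible measure at points of its support exist and are admissible. A blow-up of $\nu$ at a $\nu$-density point of $F$ is admissible as well, because each point of its support is a limit of rescaled points of $F$.

Choose an admissible $\omega$ whose support spans a subspace $V$ of the least possible dimension. The support of $\omega$ has Hausdorff dimension $s$, which is not an integer, so $\supp\omega\neq V$. Hence some open ball of $V$ misses $\supp\omega$ and has a point of $\supp\omega$ on its boundary. A blow-up $\omega'$ at that point is carried by a half-space $\{z\in V:z\cdot e\geq0\}$, where $e\in V$ is a unit vector. The second bound in (\ref{adm}) at $x=0$, with $t\to0$ and $t'\to\infty$, gives
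\[
\int\frac{z\cdot e}{|z|^{s+1}}\,d\omega'(z)<\infty .
\]
It follows that $r^{-s-1}\int_{B(0,r)}z\cdot e\,d\omega'(z)\to0$ as $r\to0$. So a blow-up of $\omega'$ at $0$ is an admissible measure carried by $V\cap e^\perp$. This contradicts the choice of $V$. Therefore (B) holds. \qed

\subsection{On the sharpness of the theorems}

\begin{prop}\label{sharp}
For $0<p\leq1$, there is a weight $\sigma$ with finite tails that satisfies (\ref{MW}) with $q=1$ but does not satisfy (\ref{cover}).
\end{prop}

\begin{proof}
Let $d\sigma_0=|x|^{d-n}dx$ with $0<d<sp$. This is an $A_\infty$ weight with finite tails, so it satisfies (\ref{MW}) by \cite{MW}. For $j\geq1$, divide $[0,1)^n$ into $2^{jn}$ equal cubes, and place a cube of side $\rho_j=2^{-jn/s}$ at the center of each. Let $E_j$ be the union of these $\rho_j^{-s}$ small cubes, and let $\omega_j$ be normalized Lebesgue measure on $E_j$.

On the four ranges of $t$ separated by $\rho_j$, $2^{-j}$ and $1$, the ratio $t^{-s}\omega_j(B(x,t))$ is at most a constant times $(t/\rho_j)^\alpha$, $(\rho_j/t)^s$, $t^\alpha$ and $t^{-s}$, respectively. Hence the finite measure $\omega=\sum j^{-2}\omega_j$ satisfies $\I_\alpha\omega(x)\lesssim(1+|x|)^{-s}$. As $p\leq1$,
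\[
\int(\I_\alpha\mu)^p\,d\omega\lesssim\Bigl(\int\I_\alpha\omega\,d\mu\Bigr)^p\lesssim\inf_{B(0,1)}(\I_\alpha\mu)^p\lesssim\int(\I_\alpha\mu)^p\,d\sigma_0 .
\]
So $\sigma=\sigma_0+\omega$ satisfies (\ref{MW}). But $\sigma(E_j)\geq j^{-2}$, which is incompatible with (\ref{cover}).
\end{proof}

\begin{rem}\label{tails}
The tail in (\ref{cover}) cannot be replaced by $\sigma(2B)$. Let $0<d<\min(n,sp)$ and $B_k=B(4ke_1,2^{-k})$, and consider
\[
d\sigma=\Bigl(|x|^{d-n}\chi_{\{x_1<0\}}+\sum_{k\geq1}c_k\chi_{B_k}\Bigr)dx .
\]
The first term is a weak $A_\infty$ weight. Let $E$, $B$, $r$ and $\rho$ be as in Definition \ref{class}, with $B$ meeting $B_k$. If $r\leq2^{-k}$, then $|E\cap B_k|\lesssim\rho^\alpha|2B\cap B_k|$. If $r>2^{-k}$, then $|E\cap B_k|\lesssim\rho^{\alpha d/n}r^d$, while the first term alone gives $\tau(B)\geq a_kr^d$ for some $0<a_k\leq1$. So $\sigma\in\mathcal C_{p,\alpha}$ if $c_k=2^{-k}a_k$.

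On the other hand, $B_k$ carries all of the mass of $B(4ke_1,2)$. Moreover, for $d\mu=|x-4ke_1|^{-\alpha}\chi_{B(4ke_1,1)}\,dx$ we have $\M\mu\lesssim1$ everywhere, $\T^q\mu\gtrsim k^{1/q}$ on $B_k$, and $\T^q\mu\lesssim1$ on the rest of $\supp\sigma$. Hence the good-$\lambda$ inequality of \cite{HJ,MW} fails for this weight.
\end{rem}

\begin{rem}\label{integer}
If $\alpha$ is an integer, then surface measure $\sigma$ on an $s$-plane is not in $\mathcal C_{p,\alpha}$, but it satisfies (\ref{CF}). Indeed, let $g$ be bounded and compactly supported, and let $g^*$ be the nontangential maximal function of $K_i*(g\sigma)$ on the plane. Classical Calder\'on--Zygmund theory gives $\|g^*\|_{L^{p'}(\sigma)}\lesssim\|g\|_{L^{p'}(\sigma)}$. By the Carleson measure inequality (see \cite{CMS}),
\[
\Bigl|\int(K_i*f)\,g\,d\sigma\Bigr|\leq\int|K_i*(g\sigma)|\,|f|\,dx\lesssim\int g^*\,\M f\,d\sigma .
\]
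Duality gives (\ref{CF}). We do not know a description of the measures satisfying (\ref{CF}) for integer $\alpha$. By Lemma \ref{lemA}, they all have property (A).
\end{rem}

\section{Quasilinear equations}\label{pdesec}

We use the following estimate of Kilpel\"ainen and Mal\'y. It follows from \cite[Theorem 1.6]{KM} by letting the radius tend to infinity.

\begin{thm}[\cite{KM}]\label{KMthm}
Let $1<m<n$. If $u$ is $m$-superharmonic in $\Rn$, $\inf u=0$ and $\mu=-\Delta_mu$, then $u^{m-1}\approx\T_m^{1/(m-1)}\mu$ at every point, with constants depending on $n$ and $m$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{pde}]
Take $\alpha=m$ and $q=1/(m-1)$. If $\sigma\in\mathcal C_{p,m}$, then (\ref{pdeineq}) follows from Theorems \ref{main} and \ref{KMthm}.

Conversely, let $\mu$ be simple. Minimizing $\frac1m\int|\nabla u|^m\,dx-\int u\,d\mu$ in the homogeneous Sobolev space gives a nonnegative $m$-superharmonic function $u$ with $-\Delta_mu=\mu$. It belongs to $L^{nm/(n-m)}(\Rn)$, so $\inf u=0$. Now (\ref{pdeineq}) and Theorem \ref{KMthm} give (\ref{MW}) for simple measures, and hence for all measures. By Theorem \ref{main}, $\sigma\in\mathcal C_{p,m}$.
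\end{proof}

\begin{thebibliography}{JNRT}

\bibitem[A]{A} D. R. Adams, \emph{Weighted nonlinear potential theory}, Trans. Amer. Math. Soc. \textbf{297} (1986), 73--94.

\bibitem[CLRT]{CLRT} J. Canto, K. Li, L. Roncal and O. Tapiola, \emph{$C_p$ estimates for rough homogeneous singular integrals and sparse forms}, arXiv:1909.08344.

\bibitem[COV]{COV} C. Cascante, J. M. Ortega and I. E. Verbitsky, \emph{Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels}, Indiana Univ. Math. J. \textbf{53} (2004), 845--882.

\bibitem[CMS]{CMS} R. R. Coifman, Y. Meyer and E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. \textbf{62} (1985), 304--335.

\bibitem[HW]{HW} L. I. Hedberg and T. H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier \textbf{33} (1983), 161--187.

\bibitem[HJ]{HJ} P. Honz\'{\i}k and B. J. Jaye, \emph{On the good-$\lambda$ inequality for nonlinear potentials}, Proc. Amer. Math. Soc. \textbf{140} (2012), 4167--4180.

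\bibitem[JPW]{JPW} B. Jawerth, C. P\'erez and G. Welland, \emph{The positive cone in Triebel--Lizorkin spaces and the relation among potential and maximal operators}, Contemp. Math. \textbf{107} (1990), 71--91.

\bibitem[JNRT]{JNRT} B. Jaye, F. Nazarov, M. C. Reguera and X. Tolsa, \emph{The Riesz transform of codimension smaller than one and the Wolff energy}, Mem. Amer. Math. Soc. \textbf{266} (2020).

\bibitem[KM]{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. \textbf{172} (1994), 137--161.

\bibitem[L]{L} A. K. Lerner, \emph{A characterization of the weighted weak type Coifman--Fefferman and Fefferman--Stein inequalities}, arXiv:1910.07245.

\bibitem[LO]{LO} A. K. Lerner and S. Ombrosi, \emph{The $C_p$ conjecture of Muckenhoupt}, arXiv:2610.34099.

\bibitem[MPV]{MPV} J. Mateu, L. Prat and J. Verdera, \emph{The capacity associated to signed Riesz kernels, and Wolff potentials}, J. Reine Angew. Math. \textbf{578} (2005), 201--223.

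\bibitem[M]{M} B. Muckenhoupt, \emph{Norm inequalities relating the Hilbert transform to the Hardy--Littlewood maximal function}, Functional analysis and approximation (Oberwolfach, 1980), Birkh\"auser, 1981, 219--231.

\bibitem[MW]{MW} B. Muckenhoupt and R. L. Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. \textbf{192} (1974), 261--274.

\bibitem[P]{P} C. P\'erez, \emph{Two weighted norm inequalities for Riesz potentials and uniform $L^p$-weighted Sobolev inequalities}, Indiana Univ. Math. J. \textbf{39} (1990), 31--44.

\bibitem[S]{S} E. T. Sawyer, \emph{Norm inequalities relating singular integrals and the maximal function}, Studia Math. \textbf{75} (1983), 253--263.

\bibitem[V]{V} M. Vihtil\"a, \emph{The boundedness of Riesz $s$-transforms of measures in $\mathbf R^n$}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3797--3804.

\end{thebibliography}
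\end{document}
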